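\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{A short proof of the generalised Mirsky inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Audenaert showed that Mirsky's singular value inequalities remain true when a
non-negative concave function vanishing at $0$ is applied to all singular values.
We deduce this theorem, in full generality, from one application of the original
inequalities, made after projecting out the leading singular vectors of the difference.
\end{abstract}

For a complex $n\times n$ matrix $Z$, let $\sigma_1(Z)\ge\dots\ge\sigma_n(Z)$ be its
singular values. This note gives a short proof of the following result of
Audenaert \cite{A}.

\begin{theorem}\label{th:main}
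Suppose that $f:\R_+\to\R_+$ is concave and $f(0)=0$. For all complex $n\times n$
matrices $X,Y$ and all indices $1\le i_1<\dots<i_m\le n$,
\begin{equation}\label{eq:main}
\sum_{k=1}^m \bigl|f(\sigma_{i_k}(X))-f(\sigma_{i_k}(Y))\bigr|
\le \sum_{k=1}^m f(\sigma_k(X-Y)).
\end{equation}
\end{theorem}

The case $f(x)=x$ is Mirsky's theorem of 1960 \cite{M}. The concave version, with
$i_k=k$, was conjectured by Miao \cite[Conjecture 6]{AK}. Yue and So \cite{YS} found a
gap in an argument of Zhang and Qiu \cite{ZQ}, and proved the case $m=n$ for real
matrices using perturbation expansions and a minimisation over the orthogonal group.
Audenaert derived the general case from the Thompson--Freede inequalities \cite{TF}.
Foucart \cite{F} later published a simple proof of a concave Mirsky inequality, with
applications to low-rank recovery. We have consulted only the opening of \cite{F}, so
the step-by-step comparison below is with \cite{A}.

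We keep two ideas from \cite{A}: the reduction to the hook functions $\min(x,t)$, and
the pairing of each index $i_k$ with a shifted index $i_{k+r}$, the unpaired terms being
bounded trivially. The proof in \cite{A} goes on to split the indices by sign, sort the
pairs into four classes, and fit a Thompson--Freede inequality to two of those classes.
We replace all of this by one observation. When $X$ and $Y$ are multiplied by the
\emph{same} projection, the usual interlacing inequalities pass to the sequences
$\max(\sigma_i(X),\sigma_i(Y))$ and $\min(\sigma_i(X),\sigma_i(Y))$, and they absorb the
shift. The Thompson--Freede inequalities are then not needed, and there are no cases to
distinguish.

Section \ref{sec:tools} recalls the two textbook facts that we use. Their standard
proofs are included, so that the whole argument rests on the minimax principle alone.
A reader who knows these facts can go straight to Section \ref{sec:proof}, where
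Theorem \ref{th:main} is proved.

\section{The interlacing and Mirsky inequalities}\label{sec:tools}

Write $\lambda_1(H)\ge\lambda_2(H)\ge\cdots$ for the eigenvalues of a Hermitian matrix
$H$. The minimax principle \cite[Chapter III]{B} states that
\[
\lambda_j(H)=\max_{\dim S=j}\ \min_{x\in S,\ \|x\|=1} x^*Hx .
\]
In particular, $H\le K$ in the positive semidefinite order implies
$\lambda_j(H)\le\lambda_j(K)$ for all $j$.

\begin{lemma}[Cauchy interlacing]\label{lem:inter}
Let $Z$ be an $n\times n$ matrix and $P$ an orthogonal projection of rank $n-r$. Then
\[
\sigma_{i+r}(Z)\le\sigma_i(ZP)\le\sigma_i(Z),\qquad 1\le i\le n-r.
\]
\end{lemma}

\begin{proof}
The upper bound follows from $(ZP)(ZP)^*\le ZZ^*$. The span of the first $i+r$ right
singular vectors of $Z$ meets the range of $P$ in a subspace of dimension at least $i$.
On that subspace $\|ZPx\|=\|Zx\|\ge\sigma_{i+r}(Z)\|x\|$, which gives the lower bound.
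\end{proof}

\begin{lemma}[Mirsky]\label{lem:mirsky}
For all $n\times n$ matrices $X,Y$ and all $1\le i_1<\dots<i_m\le n$,
\[
\sum_{k=1}^m|\sigma_{i_k}(X)-\sigma_{i_k}(Y)|\le\sum_{k=1}^m\sigma_k(X-Y).
\]
\end{lemma}

\begin{proof}
We follow Li and Mathias \cite{LM}. The Hermitian matrix
$\widehat Z=\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$
has eigenvalues $\pm\sigma_i(Z)$. Hence the $2n$ numbers
$d_j=\lambda_j(\widehat X)-\lambda_j(\widehat Y)$ are the numbers
$\pm(\sigma_i(X)-\sigma_i(Y))$, and the left-hand side is a sum of $m$ of them.

Put $s=\sigma_m(X-Y)$ and let $D$ be the positive part of $\widehat X-\widehat Y-sI$.
The numbers $e_j=\lambda_j(\widehat Y+D)-\lambda_j(\widehat Y)$ are non-negative, and
their sum is $\tr D=\sum_{k=1}^m(\sigma_k(X-Y)-s)$.
From $\widehat X\le\widehat Y+D+sI$ we get $d_j\le s+e_j$. So any $m$ of the $d_j$ add
up to at most $ms+\tr D$, which is the right-hand side.
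\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\noindent\textit{Reduction to hook functions.}
Choose points $0=t_0<t_1<\dots<t_N$ that include all singular values of $X$, $Y$ and
$X-Y$. Let $c_j$ be the slope of the chord of $f$ over $[t_{j-1},t_j]$, and put
$c_{N+1}=0$. As $f$ is concave and non-negative on $\R_+$, we have
$c_1\ge\dots\ge c_N\ge0$. The function
\[
x\mapsto\sum_{j=1}^N(c_j-c_{j+1})\min(x,t_j)
\]
vanishes at $0$ and has slope $c_j$ on $[t_{j-1},t_j]$, so it agrees with $f$ at every
$t_j$. Its coefficients are non-negative. By the triangle inequality, we need only prove
\eqref{eq:main} for $h(x)=\min(x,t)$, where $t>0$.

\medskip
\noindent\textit{Proof for a hook function.}
Let $r$ be the number of $k\le m$ with $\sigma_k(X-Y)>t$. Let $P$ be the orthogonal
projection whose kernel is spanned by the first $r$ right singular vectors of $X-Y$.
Then $\sigma_k(XP-YP)=\sigma_{k+r}(X-Y)$ for $k\le n-r$.

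Write $u_k$ for the larger and $v_k$ for the smaller of $\sigma_{i_k}(X)$ and
$\sigma_{i_k}(Y)$. Define $u_k'\ge v_k'$ in the same way from $XP$ and $YP$.
Since $i_{k+r}\ge i_k+r$, Lemma \ref{lem:inter} applied to $X$ and to $Y$ gives
\begin{equation}\label{eq:uv}
u_{k+r}\le u_k',\qquad v_k\ge v_k',\qquad 1\le k\le m-r.
\end{equation}
As $h$ is non-decreasing, the left-hand side of \eqref{eq:main} is
\begin{align*}
\sum_{k=1}^m\bigl(h(u_k)-h(v_k)\bigr)
&\le rt+\sum_{k=1}^{m-r}\bigl(h(u_{k+r})-h(v_k)\bigr)
   &&\text{as $0\le h\le t$}\\
&\le rt+\sum_{k=1}^{m-r}\bigl(h(u_k')-h(v_k')\bigr)
   &&\text{by \eqref{eq:uv}}\\
&\le rt+\sum_{k=1}^{m-r}(u_k'-v_k')
   &&\text{as $h$ is 1-Lipschitz}\\
&\le rt+\sum_{k=1}^{m-r}\sigma_k(XP-YP)
   &&\text{by Lemma \ref{lem:mirsky}}\\
&=\sum_{k=1}^m h(\sigma_k(X-Y))
   &&\text{by the choice of $r$, $P$.}
\end{align*}
Here an empty sum is zero. This proves the theorem.\qed

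\end{document}
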